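\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}[theor]{Lemma}
\newtheorem*{maintheor}{Theorem}

\newcommand{\kk}{\mathbb{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Perm}{\mathsf{P}}
\newcommand{\double}[2]{\{\!\!\{#1,#2\}\!\!\}}

\begin{document}

\title{The intersection bibracket via the Thom class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Massuyeau and Turaev constructed a Gerstenhaber bibracket in the Pontryagin algebra of a smooth oriented manifold of dimension at least three with non-empty boundary. We give a short proof of their theorem within ordinary singular homology. The bibracket is obtained by capping with the Thom class of the diagonal. Its Jacobi identity follows from the vanishing of $1+\sigma+\sigma^2$ on the cycles of a complex made of three cells, which share a face and are cyclically permuted by~$\sigma$. The construction applies to topological manifolds, so the bibracket does not depend on the smooth structure.
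\end{abstract}

\maketitle

\section*{Introduction}

Two curves on an oriented surface can be cut at a common point and reconnected. For free loops this leads to Goldman's Lie bracket \cite{Go}. For loops based on the boundary it leads to the operations of Turaev \cite{Tu} and Kawazumi--Kuno \cite{KK} and, by \cite{MT1}, to a double bracket in the sense of Van den Bergh \cite{VdB}. Chas and Sullivan \cite{CS} carried Goldman's bracket to higher dimensions by intersecting families of loops. The corresponding extension of the double bracket is due to Massuyeau and Turaev \cite{MT2}.

We recall their construction. Let $M$ be a smooth oriented manifold of dimension $n\geq 3$, let $\Omega$ be its space of loops at a point $\star\in\partial M$, and let $H_*(\Omega)$ be the Pontryagin algebra over a field. Given two homology classes, move the base point of the second one along a path $\varsigma$ in $\partial M$, and represent the classes by transversal families of loops. Wherever a loop of the first family meets a loop of the second, exchange their final segments. Closing the resulting paths with $\varsigma$, one obtains a cycle in $\Omega\times\Omega$. Its homology class, taken with a sign specified in Section~\ref{transversal}, is the \emph{intersection bibracket} of the two classes. The aim of this paper is to give a new proof of the main result of \cite{MT2}.

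\begin{maintheor}[Massuyeau--Turaev]
The construction above gives a well-defined map $H_*(\Omega)^{\otimes 2}\to H_*(\Omega)^{\otimes 2}$. This map is a Gerstenhaber bibracket of degree $2-n$, and it is preserved by the diffeomorphisms respecting the orientation and the base point.
\end{maintheor}

We prove the theorem in the more general form given in \cite[Chapter~5]{MT2}, where all points of $\partial M$ serve as base points and the field is replaced by a commutative ring satisfying a K\"unneth condition; see Theorem~\ref{main}.

The proof in \cite{MT2} is, as far as we know, the only one available. It builds a new homology theory from manifolds with faces, develops smoothing and transversality in that theory, and compares it with singular homology. The Jacobi identity then requires intersections of piecewise smooth chains and a comparison of the orientations of six manifolds with faces. We need none of this. We define the operation by a cap product, which involves no choice of cycles, and we check once, at the end, that transversal cycles compute it. For the Jacobi identity we use a fixed complex $W$ consisting of three $4$-cells glued along a $3$-cell. The three terms of the identity are the values of a single linear map on $w$, $\sigma_*w$ and $\sigma_*^2w$, where $w$ is a relative $4$-cycle of $W$ and $\sigma$ rotates the three cells. The sum $w+\sigma_*w+\sigma_*^2w$ is zero for every $w$, so we never have to compute~$w$.

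The smooth structure is used only in the final comparison. Thus the bibracket exists for topological manifolds and is invariant under orientation-preserving homeomorphisms. This answers two questions raised in the introduction of \cite{MT2}. We do not address the question of homotopy invariance, also raised there.

Several ingredients come from earlier work. The use of Thom classes in string topology goes back to Cohen and Jones \cite{CJ}. Our definition is modelled on that of Hingston and Wahl \cite{HW}, who construct the loop product and coproduct by capping with a pulled-back Thom class and retracting, and who also compute them on transversal cycles. Sullivan \cite{Su} observed that separating the endpoints makes a cutting operation at variable time pass to homology. Thom classes over spaces of string diagrams are assembled by Drummond-Cole, Poirier and Rounds \cite{DPR}. The pattern of cancellations encoded by $W$ is the familiar one from \cite{CS,MT2}; for surfaces, see also \cite{AR}. Our treatment of base points follows \cite{MT2}. What we add is the derivation of the Jacobi identity from one cohomology class over~$W$. Double brackets also arise from pre-Calabi--Yau structures \cite{IKV}, which are associated with manifolds with boundary in \cite{KTV}, but we know of no proof of the theorem along those lines.

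\medskip
\noindent\emph{Organization of the paper.} Section~\ref{prelim} collects definitions and two lemmas on Thom classes. In Section~\ref{reconnection} we define the reconnection operation, and in Section~\ref{jacobi} we prove its Jacobi identity. In Section~\ref{bibracket} we deduce the theorem. No result of \cite{MT2} is used in the proofs.

\medskip
\noindent\emph{Conventions.} Homology and cohomology are singular, with coefficients in a commutative ring $\kk$. For a closed subset $Z$ of $X$ we write $H_*(X|Z)=H_*(X,X\setminus Z)$, and similarly in cohomology. By excision, these modules do not change when $X$ is replaced by a neighborhood of $Z$. Cap products follow \cite[Section~VII.12]{Do}, so that
$$
(\theta\theta')\cap\xi=\theta\cap(\theta'\cap\xi),\qquad
(\theta\times\theta')\cap(\xi\times\xi')=(-1)^{|\theta'||\xi|}(\theta\cap\xi)\times(\theta'\cap\xi').
$$
We set $I=[0,1]$ and denote by $[I^k]\in H_k(I^k,\partial I^k)$ the fundamental class. Throughout, $M$ is an oriented metrizable topological manifold of dimension $n\geq 3$ with $\partial M\neq\varnothing$. We take $M$ connected, since paths in different components do not interact. The diagonal of $M^k$ is denoted by~$\Delta$, and $|a|_n$ stands for $|a|+n$.

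\section{Preliminaries}\label{prelim}

We recall the axioms of a bibracket and set up the cap products used in the sequel.

\subsection{Bibrackets}

Let $A$ be a graded algebra. We write $z=z'\otimes z''$ for $z\in A^{\otimes 2}$, omitting the summation, and put $azb=az'\otimes z''b$. Let $\Perm_{21}$ and $\Perm_{312}$ be the permutations $a\otimes b\mapsto\pm\, b\otimes a$ and $a\otimes b\otimes c\mapsto\pm\, c\otimes a\otimes b$, with Koszul signs. A \emph{Gerstenhaber bibracket of degree $2-n$} is a linear map $\double{-}{-}:A^{\otimes 2}\to A^{\otimes 2}$ of degree $2-n$ such that, for all homogeneous $a,b,c\in A$,
\begin{gather}
\double{b}{a}=-(-1)^{|a|_n|b|_n}\,\Perm_{21}\double{a}{b},\label{anti}\\
\double{a}{bc}=\double{a}{b}\,c+(-1)^{|a|_n|b|}\,b\,\double{a}{c},\label{leib}\\
T(a,b,c)+(-1)^{|a|_n|bc|}\,\Perm_{312}T(b,c,a)+(-1)^{|ab||c|_n}\,\Perm_{312}^2T(c,a,b)=0,\label{jac}
\end{gather}
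where $T(a,b,c)=\double{a}{\double{b}{c}'}\otimes\double{b}{c}''$. The definition in \cite{MT2} also lists the rule
$$
\double{ab}{c}=a*\double{b}{c}+(-1)^{|b||c|_n}\double{a}{c}*b,
\quad\text{where } a*z*b=\Perm_{21}\big(a\,\Perm_{21}(z)\,b\big).
$$
It is obtained by applying $\Perm_{21}$ to the expansion \eqref{leib} of $\double{c}{ab}$ and using \eqref{anti}.

\subsection{Localized cap products}

We use the following standard facts about absolute neighborhood retracts (ANRs) for metrizable spaces; see \cite{Hu}.
\begin{itemize}
\item[(R1)] Manifolds and finite polyhedra are ANRs. So are open subsets and finite products of ANRs, and spaces of paths with given endpoints in an ANR. Attaching a compact manifold along its boundary to a compact ANR gives a compact ANR.
\item[(R2)] Let $Z$ be closed in a metrizable space and let $Y$ be an ANR. Every map $Z\to Y$ extends to an open neighborhood of $Z$. Given two maps from a neighborhood of $Z$ to $Y$, any homotopy between their restrictions to $Z$ extends to a homotopy between them on a smaller neighborhood.
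\item[(R3)] A closed inclusion of ANRs is a cofibration. In particular, the Mayer--Vietoris sequence applies to a union of two closed ANRs meeting in an ANR.
\end{itemize}

Consider a closed subset $Z$ of a metrizable space $X$, classes $\theta\in H^*(X|Z)$ and $\xi\in H_*(X|Z)$, and a map $\rho$ from $Z$ to an ANR $Y$. Extend $\rho$ to a map $\tilde\rho:U\to Y$ on an open neighborhood of $Z$. By excision we have a class $\theta\cap\xi\in H_*(U)$, and we set
$$
\langle\theta,\xi,\rho\rangle=\tilde\rho_*(\theta\cap\xi)\in H_*(Y).
$$
By (R2), this class does not depend on $U$ or $\tilde\rho$, and depends on $\rho$ only up to homotopy. It is bilinear in $\theta,\xi$ and natural in $Y$. For a map $h:X'\to X$ of metrizable spaces and $\xi'\in H_*(X'|h^{-1}(Z))$, the naturality of the cap product gives
\begin{equation}\label{nat}
\langle\theta,h_*\xi',\rho\rangle=\langle h^*\theta,\xi',\rho h\rangle .
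\end{equation}
For a homology class $c$ of another ANR, its multiplicativity gives
\begin{equation}\label{mult}
\begin{aligned}
\langle\theta\times 1,\xi\times c,\rho\times\id\rangle&=\langle\theta,\xi,\rho\rangle\times c,\\
\langle 1\times\theta,c\times\xi,\id\times\rho\rangle&=(-1)^{|\theta||c|}\,c\times\langle\theta,\xi,\rho\rangle .
\end{aligned}
\end{equation}

\subsection{The Thom class}\label{thom}

A collar of $\partial M$, which exists by \cite{Br}, provides a homotopy of $\id_M$ through embeddings that map $M$ into $\Int M$ at all positive times. Hence, for any sets $\Int M\subset N_i\subset M$, the inclusions $\Int M\subset N_i\subset M$ are homotopy equivalences. Applying the homotopy to all coordinates at once, we also get a homotopy equivalence of pairs
\begin{equation}\label{push}
\big((\Int M)^k,(\Int M)^k\setminus\Delta\big)\hookrightarrow
\Big(\prod_{i=1}^k N_i,\ \prod_{i=1}^k N_i\setminus\Delta\Big).
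\end{equation}
In particular, the Thom class of $\Int M$ (see \cite[Section~6.2]{Sp}) determines a class $\tau\in H^n(M^2|\Delta)$. It is characterized as follows: in every positive chart of $\Int M$, it is the pull-back of the positive generator of $H^n(\RR^n|0)$ under $(x,y)\mapsto x-y$.

For maps $f,g:X\to M$, we put $\tau(f,g)=(f,g)^*\tau\in H^n(X|\{f=g\})$. The local description of $\tau$ and graded commutativity imply that
\begin{equation}\label{sym}
\tau(g,f)=(-1)^n\tau(f,g),\qquad \tau(f',g')\,\tau(f,g)=\tau(f,g)\,\tau(g',f').
\end{equation}

Let $X$ be metrizable and $Z=\{f=g\}$. Suppose that the maps $f',g'$ are defined only on $Z$, and let $Z'\subset Z$ be their coincidence set. Extending $f',g'$ to a neighborhood of $Z$, we obtain a class $\tau(f',g')\,\tau(f,g)\in H^{2n}(X|Z')$.

\begin{lemma}\label{restrict}
This class does not depend on the extensions of $f'$ and $g'$.
\end{lemma}

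\begin{proof}
The class is the pull-back of $\tau\times\tau$ under $(f',g',f,g)$. By (R2), any two extensions are homotopic relative to $Z$ on a smaller neighborhood. The preimage of $\Delta\times\Delta$ remains equal to $Z'$ during such a homotopy.
\end{proof}

\begin{lemma}\label{iterate}
Let $X,f,g,Z$ be as above, let $\xi\in H_*(X|Z)$, and let $\rho:Z\to Y$ be a map to an ANR. Let $f',g':Y\times I^2\to M$ have no coincidences on $Y\times\partial I^2$, and let $\rho'$ be a map from $\{f'=g'\}$ to an ANR. Set $R=\rho\times\id:Z\times I^2\to Y\times I^2$. Then
$$
\big\langle\tau(f',g'),\ \langle\tau(f,g),\xi,\rho\rangle\times[I^2],\ \rho'\big\rangle
=\big\langle\tau(f'R,g'R)\,\tau(f,g),\ \xi\times[I^2],\ \rho'R\big\rangle ,
$$
where the right-hand side is formed in $X\times I^2$.
\end{lemma}

\begin{proof}
Extend $\rho$ to $\tilde\rho:U\to Y$, and put $\tilde R=\tilde\rho\times\id$ and $\tilde Z=\{f'\tilde R=g'\tilde R\}$. Capping with $\tau(f,g)$ commutes with multiplication by $[I^2]$ on the right. So, by \eqref{nat}, the left-hand side equals
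$$
\big\langle\tau(f'\tilde R,g'\tilde R),\ \tau(f,g)\cap(\xi\times[I^2]),\ \rho'\tilde R\big\rangle,
$$
the middle entry being taken in $H_*(U\times I^2|\tilde Z)$. It remains to pass to an open neighborhood of $\tilde Z$ over which $\rho'\tilde R$ extends, and to apply the associativity of the cap product there.
\end{proof}

\section{Reconnection of paths}\label{reconnection}

We define the basic operation for paths with disjoint endpoints and establish its first properties.

\subsection{Path spaces}

We work with Moore paths. Thus a \emph{path} is a map $\alpha:I\to M$ together with a positive number, its \emph{duration}. The subpath $\alpha[s,s']$ has $s'-s$ times the duration of $\alpha$. Concatenation adds durations and divides $I$ in proportion to them; pieces of duration zero are allowed in a concatenation. With these rules, concatenation is strictly associative. The paths from $x$ to $y$ form an ANR $\Omega(x,y)$, which deformation retracts onto the usual space of paths of duration~$1$. Concatenation induces the product $ab$ of homology classes of path spaces. It also lets such classes act on $H_*(\Omega(x,y)\times\Omega(x',y'))$, on the left through the first factor and on the right through the second. The \emph{ends} of a class in $H_*(\Omega(x,y))$ are the points $x$ and $y$.

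Let $x_i,y_i$ be finitely many points of $\partial M$ such that the sets $\{x_i,y_i\}$ are pairwise disjoint; we allow $x_i=y_i$. Put $\Omega_{ij}=\Omega(x_i,y_j)$. A tuple of paths $\alpha_i\in\Omega_{ii}$ is \emph{separated} if none of them passes through an endpoint of another. This means that $\alpha_i$ lies in the open set
$$
N_i=M\setminus\bigcup_{j\neq i}\{x_j,y_j\}.
$$
By Section~\ref{thom}, the separated tuples form an ANR with the same homology as $\prod_i\Omega_{ii}$, and so do the separated tuples of paths of duration~$1$. We identify these homology modules via the inclusions.

\subsection{The operation $\Phi$}

Let $P$ be the space of separated pairs $(\alpha_1,\alpha_2)$. The subset $Z$ of $P\times I^2$ defined by $\alpha_1(s)=\alpha_2(t)$ is closed and misses $P\times\partial I^2$. On $Z$ we have the reconnection map
$$
\rho(\alpha_1,\alpha_2,s,t)=\big(\alpha_2[0,t]\,\alpha_1[s,1],\ \alpha_1[0,s]\,\alpha_2[t,1]\big)\in\Omega_{21}\times\Omega_{12}.
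$$
We define a linear map $\Phi:H_*(\Omega_{11}\times\Omega_{22})\to H_{*+2-n}(\Omega_{21}\times\Omega_{12})$ by
\begin{equation}\label{Phi}
\Phi(z)=\big\langle\tau(\alpha_1(s),\alpha_2(t)),\ z\times[I^2],\ \rho\big\rangle .
\end{equation}
Here and below, an expression such as $\alpha_1(s)$ denotes the corresponding evaluation map to $M$. The same letter $\Phi$ is used for all choices of endpoints.

\begin{lemma}\label{first}
Let $a,b,c$ be homogeneous homology classes of path spaces such that the ends of $a$ differ from those of $b$ and $c$.
\begin{itemize}
\item[(i)] If $\pi$ is the transposition of two factors, then $\Phi\pi_*=-(-1)^n\pi_*\Phi$.
\item[(ii)] If $b$ and $c$ are composable, then
$$\Phi(a\times bc)=\Phi(a\times b)\,c+(-1)^{|a|_n|b|}\,b\,\Phi(a\times c).$$
\item[(iii)] If $b$ is the class of a path in $\partial M$, then $\Phi(a\times b)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
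(i) Exchanging $(\alpha_1,s)$ with $(\alpha_2,t)$ multiplies $[I^2]$ by $-1$, multiplies the Thom class by $(-1)^n$, and transposes the two components of $\rho$. Apply \eqref{nat}.

(ii) The class $a\times b\times c$ comes from the space $Q$ of triples $(\alpha,\beta,\gamma)$ of paths of duration $1$ such that $(\alpha,\beta)$ and $(\alpha,\gamma)$ are separated. By \eqref{nat}, we can compute $\Phi(a\times bc)$ in $Q\times I^2$, using the equation $\alpha(s)=(\beta\gamma)(t)$. This equation has no solutions with $t=1/2$. We may therefore replace $[I^2]$ by the sum of the fundamental classes of the rectangles $t\leq 1/2$ and $t\geq 1/2$. After rescaling $t$, the equation and the reconnection map on these rectangles are, respectively,
\begin{align*}
\alpha(s)&=\beta(t), &&\big(\beta[0,t]\,\alpha[s,1],\ \alpha[0,s]\,\beta[t,1]\,\gamma\big),\\
\alpha(s)&=\gamma(t), &&\big(\beta\,\gamma[0,t]\,\alpha[s,1],\ \alpha[0,s]\,\gamma[t,1]\big).
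\end{align*}
By \eqref{mult}, the first rectangle contributes $\Phi(a\times b)\,c$. The second contributes $b\,\Phi(a\times c)$, with the sign $(-1)^{|a||b|}$ from moving $b$ past $a$ and the sign $(-1)^{n|b|}$ from \eqref{mult}.

(iii) Since $\dim\partial M\geq 2$, we can represent $b$ by a path in $\partial M$ avoiding the ends $x,y$ of $a$. By Section~\ref{thom}, the class $a$ comes from the space of paths in $\Int M\cup\{x,y\}$. For these representatives the coincidence set is empty.
\end{proof}

\section{The Jacobi identity}\label{jacobi}

In this section the indices run over $\ZZ/3=\{1,2,3\}$, and we fix three pairwise disjoint sets $\{x_i,y_i\}\subset\partial M$.

\subsection{The identity for $\Phi$}

Formula \eqref{Phi} can be applied to two adjacent factors of a triple product, the remaining path being carried along unchanged. This gives maps
$$
H_*(\Omega_{11}\times\Omega_{22}\times\Omega_{33})\xrightarrow{\ \Phi_{23}\ }
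H_*(\Omega_{11}\times\Omega_{32}\times\Omega_{23})\xrightarrow{\ \Phi_{12}\ }
H_*(\Omega_{31}\times\Omega_{12}\times\Omega_{23}).
$$
Put $J=\Phi_{12}\Phi_{23}$, and let $\pi$ now be the permutation $(\alpha,\beta,\gamma)\mapsto(\gamma,\alpha,\beta)$.

\begin{lemma}\label{cyclic}
We have $J+\pi_*J\pi_*^{-1}+\pi_*^2J\pi_*^{-2}=0$, where in the last two terms $J$ is taken for the cyclically renumbered endpoints.
\end{lemma}

The proof is given in Section~\ref{end}.

\subsection{Three sheets}\label{sheets}

Let $W\subset I^6$ be the set of tuples $(s_i^-,s_i^+)_{i=1,2,3}$ such that $s_i^-\leq s_i^+$ for all $i$ and at most one of these inequalities is strict. We write $s_i$ for $s_i^\pm$ when $s_i^-=s_i^+$. The space $W$ is the union of the three $4$-cells
$$
W_i=\{s_j^-=s_j^+\text{ for } j\neq i\},
$$
any two of which meet in the cube $S\cong I^3$ where all three equalities hold. Let $\partial W$ be the subset on which some coordinate is $0$ or $1$.

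Let $P$ be the space of separated triples $(\alpha_1,\alpha_2,\alpha_3)$ of paths of duration $1$. Put $X=P\times W$, $X_i=P\times W_i$ and $X_S=P\times S$. Consider the evaluation maps $e_i^\pm=\alpha_i(s_i^\pm):X\to M$, written $e_i$ where $s_i^-=s_i^+$. Define a closed set $Z_i\subset X_i$ and a class $\theta_i\in H^{2n}(X_i|Z_i)$ by
$$
Z_i=\{e_{i-1}=e_i^+,\ e_i^-=e_{i+1}\},\qquad
\theta_i=\tau(e_{i-1},e_i^+)\,\tau(e_i^-,e_{i+1}).
$$
Thus, at a point of $Z_i$, the path $\alpha_i$ meets first $\alpha_{i+1}$ and then $\alpha_{i-1}$. Reconnecting at both places, we obtain three paths $\omega_j\in\Omega_{j-1,j}$, namely
\begin{equation}\label{omega}
\begin{aligned}
\omega_i&=\alpha_{i-1}[0,s_{i-1}]\ \alpha_i[s_i^+,1],\\
\omega_{i+1}&=\alpha_i[0,s_i^-]\ \alpha_{i+1}[s_{i+1},1],\\
\omega_{i-1}&=\alpha_{i+1}[0,s_{i+1}]\ \alpha_i[s_i^-,s_i^+]\ \alpha_{i-1}[s_{i-1},1].
\end{aligned}
\end{equation}
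Each $Z_i$ meets $X_S$ in the set $Z_S=\{e_1=e_2=e_3\}$. On this set, \eqref{omega} reads $\omega_j=\alpha_{j-1}[0,s_{j-1}]\,\alpha_j[s_j,1]$ for all $j$, whatever the value of $i$. Hence we have a closed set $Z=Z_1\cup Z_2\cup Z_3$ and a continuous map
$$
\omega=(\omega_1,\omega_2,\omega_3):Z\longrightarrow\Omega_{31}\times\Omega_{12}\times\Omega_{23}.
$$
Since the triples are separated, $Z$ misses $P\times\partial W$.

\begin{lemma}\label{glue}
There is a unique class $\theta\in H^{2n}(X|Z)$ restricting to $\theta_i$ on $X_i$ for all $i$. Its restriction to $X_2\cup X_3$ is the only class there that restricts to $\theta_2$ and~$\theta_3$.
\end{lemma}

\begin{proof}
We first show that $H^{2n-1}(X_S|Z_S)=0$. By excision, we may replace $X_S$ by $P\times(0,1)^3$. The map
$$
(e_1,e_2,e_3):P\times(0,1)^3\longrightarrow N_1\times N_2\times N_3
$$
is a fibration. Indeed, cutting $\alpha_i$ at $s_i$ identifies the space of pairs $(\alpha_i,s_i)$ with the product of $(0,1)$ and the fiber product of the two path fibrations of $N_i$ based at $x_i$ and $y_i$. The set $Z_S$ is the preimage of $\Delta$. Since $\Delta$ is locally flat of codimension $2n$ in $(\Int M)^3$, the pairs \eqref{push} with $k=3$ are $(2n-1)$-connected. By homotopy lifting, so is the pair formed by $P\times(0,1)^3$ and the complement of $Z_S$. This proves the claim.

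Next, Lemma~\ref{restrict} and \eqref{sym} show that on $X_S$,
$$
\theta_2=\tau(e_1,e_2)\,\tau(e_2,e_3)=\tau(e_1,e_3)\,\tau(e_2,e_3)=\tau(e_2,e_3)\,\tau(e_3,e_1)=\theta_3 .
$$
By cyclic symmetry, all three classes $\theta_i$ agree on $X_S$. The spaces $X_i$, $X_S$, $X_2\cup X_3$ and the complements of $Z$ in them are ANRs. By (R3) we have the relative Mayer--Vietoris sequence
$$
0\to H^{2n}(X_2\cup X_3|Z_2\cup Z_3)\to H^{2n}(X_2|Z_2)\oplus H^{2n}(X_3|Z_3)\to H^{2n}(X_S|Z_S),
$$
and a similar sequence for $X=X_1\cup(X_2\cup X_3)$. The lemma follows.
\end{proof}

\subsection{The iterated operation}

We now express $J$ in terms of $\theta$ and $\omega$.

\begin{lemma}\label{formula}
There is a class $w\in H_4(W,\partial W)$, independent of the endpoints, such that $J(z)=\langle\theta,z\times w,\omega\rangle$ for all $z\in H_*(P)$.
\end{lemma}

\begin{proof}
The operation $\Phi_{23}$ uses the equation $\alpha_2(t)=\alpha_3(u)$ on $P\times I^2$ and produces the triple $(\alpha_1,\delta,\varepsilon)$, where
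$$
\delta=\alpha_3[0,u]\,\alpha_2[t,1],\qquad \varepsilon=\alpha_2[0,t]\,\alpha_3[u,1].
$$
This triple lies in the ANR of triples whose first two paths are separated. The operation $\Phi_{12}$ then uses the equation $\alpha_1(s)=\delta(v)$. By Lemma~\ref{iterate},
$$
J(z)=\langle\theta',z\times[I^4],\omega'\rangle,
$$
where $I^4$ has coordinates $(t,u,s,v)$ and
$$
\theta'=\tau(\alpha_1(s),\delta(v))\ \tau(\alpha_2(t),\alpha_3(u)),\qquad
\omega'=\big(\delta[0,v]\,\alpha_1[s,1],\ \alpha_1[0,s]\,\delta[v,1],\ \varepsilon\big).
$$
The path $\delta$ has duration $u+1-t$. Put $r=v(u+1-t)$, so that $\delta(v)=\alpha_3(r)$ if $r\leq u$ and $\delta(v)=\alpha_2(t+r-u)$ if $r\geq u$. Accordingly, define $h:I^4\to W$ by
\begin{align*}
(s_1;\,s_2;\,s_3^-,s_3^+)&=(s;\,t;\,r,u)\in W_3 &&\text{if } r\leq u,\\
(s_1;\,s_2^-,s_2^+;\,s_3)&=(s;\,t,t+r-u;\,u)\in W_2 &&\text{if } r\geq u.
\end{align*}
The map $h$ is continuous, sends $\partial I^4$ into $\partial W$, and maps $(0,1)^4$ homeomorphically onto $(W_2\cup W_3)\setminus\partial W$. Let $\hat h=\id_P\times h$.

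Where $r\leq u$, our two equations become $e_1=e_3^-$ and $e_2=e_3^+$, and $\omega'$ is given by \eqref{omega} with $i=3$. Where $r\geq u$, they become $e_1=e_2^+$ and $e_2^-=e_3$, and $\omega'$ is given by \eqref{omega} with $i=2$. So their set of solutions is $\hat h^{-1}(Z)$, and $\omega'=\omega\hat h$ on this set.

By excision, $\hat h$ identifies $\theta'$ with a class in $H^{2n}(X_2\cup X_3|Z_2\cup Z_3)$. By Lemma~\ref{restrict} and \eqref{sym}, the restrictions of this class to $X_3$ and $X_2$ are
$$
\tau(e_1,e_3^-)\,\tau(e_2,e_3^+)=\theta_3
\qquad\text{and}\qquad
\tau(e_1,e_2^+)\,\tau(e_2^-,e_3)=\theta_2 .
$$
Lemma~\ref{glue} gives $\theta'=\hat h^*\theta$. We conclude by \eqref{nat}, taking $w=h_*[I^4]$.
\end{proof}

\subsection{Proof of Lemma~\ref{cyclic}}\label{end}

Let $\sigma:W\to W$ permute the three pairs of coordinates cyclically. The definitions of $Z_i$, $\theta_i$ and $\omega$ are symmetric under cyclic renumbering. By the uniqueness in Lemma~\ref{glue}, so is that of $\theta$. Applying Lemma~\ref{formula} to the three cyclic numberings and using \eqref{nat}, we obtain
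$$
\big(J+\pi_*J\pi_*^{-1}+\pi_*^2J\pi_*^{-2}\big)(z)=\big\langle\theta,\ z\times(w+\sigma_*w+\sigma_*^2w),\ \omega\big\rangle .
$$
Relative to $\partial W$, the complex $W$ has one $3$-cell $S$ and three $4$-cells $W_i$. Orient them so that the cellular boundary of each $W_i$ is $S$. A cyclic permutation of three coordinates is even, so $\sigma$ preserves the orientation of $S$ and therefore permutes the oriented cells $W_i$. Since $w$ is a cycle, $w=\sum_ik_iW_i$ with $k_1+k_2+k_3=0$. Hence
$$
w+\sigma_*w+\sigma_*^2w=(k_1+k_2+k_3)(W_1+W_2+W_3)=0.\qquad\qed
$$

\section{The intersection bibracket}\label{bibracket}

We derive the bibracket from $\Phi$ and identify it with the geometric construction.

\subsection{Statement of the theorem}

Consider the graded algebra
$$
A=\bigoplus_{x,y\in\partial M}H_*(\Omega(x,y)),
$$
in which the product of non-composable classes is zero. It is the algebra of the \emph{path homology category} of \cite{MT2}. We call the class of a path in $\partial M$ a \emph{boundary class}. Boundary classes have degree $0$, are invertible in this category, and include its identity morphisms.

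All the spaces $\Omega(x,y)$ are homotopy equivalent to $\Omega=\Omega(\star,\star)$, where $\star\in\partial M$. As in \cite{MT2}, we assume that
\begin{equation}\label{kunneth}
\text{the cross product } H_*(\Omega)^{\otimes 2}\to H_*(\Omega^2)\text{ is bijective.}
\end{equation}
The cross product $H_*(\Omega)^{\otimes 3}\to H_*(\Omega^3)$ is then bijective too. Over a field both statements are the K\"unneth theorem; for general $\kk$, see Lemma~\ref{flat}. We use cross products to identify tensors with homology classes of products.

\begin{theor}\label{main}
There is a unique linear map $\double{-}{-}:A^{\otimes 2}\to A^{\otimes 2}$ that carries $H_*(\Omega_{11})\otimes H_*(\Omega_{22})$ to $H_*(\Omega_{21})\otimes H_*(\Omega_{12})$ for all $x_1,y_1,x_2,y_2\in\partial M$ and has the following two properties. First, for homogeneous $a,b$ with disjoint ends,
\begin{equation}\label{def}
\double{a}{b}=(-1)^{n|a|}\,\Phi(a\times b).
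\end{equation}
Second, for all $a,b$ and all boundary classes $\varsigma_i$ composable with them,
\begin{equation}\label{transport}
\double{\varsigma_1a\varsigma_2}{\varsigma_3b\varsigma_4}=\varsigma_3\double{a}{b}'\varsigma_2\otimes\varsigma_1\double{a}{b}''\varsigma_4 .
\end{equation}
This map is a Gerstenhaber bibracket of degree $2-n$ annihilating the identity morphisms. It is natural under orientation-preserving homeomorphisms. If $M$ is smooth, then it is the intersection bibracket of \cite{MT2}.
\end{theor}

\begin{proof}
Define $\double{a}{b}$ by \eqref{def} when the ends of $a$ and $b$ are disjoint. For such arguments, Lemma~\ref{first} gives \eqref{anti} and \eqref{leib}, and shows that $\double{a}{b}=0$ if $b$ is a boundary class.

We claim that \eqref{transport} holds whenever both of its sides are defined. If only one end of $b$ is moved, this follows from \eqref{leib} and the vanishing just noted. By \eqref{anti}, it also holds if only one end of $a$ is moved. The general case is a composition of such moves. First move the ends of $b$ away from those of $a$ and of $\varsigma_1a\varsigma_2$, then move the ends of $a$ to their final position, and lastly do the same for $b$.

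For arbitrary $a$ and $b$, choose $\varsigma_3,\varsigma_4$ so that the ends of $\varsigma_3b\varsigma_4$ differ from those of $a$, and set
$$
\double{a}{b}=\varsigma_3^{-1}\double{a}{\varsigma_3b\varsigma_4}\,\varsigma_4^{-1}.
$$
By the claim, this does not depend on the choice and satisfies \eqref{transport} in all cases. Uniqueness is clear. So is naturality, since an orientation-preserving homeomorphism preserves $\tau$ and the boundary classes.

We now check the axioms. By \eqref{transport}, moving an end of an argument along $\partial M$ acts on all terms of \eqref{anti} or \eqref{jac} in the same invertible way. The same is true for the ends of $a$ in \eqref{leib}. Hence \eqref{anti}, the vanishing on identity morphisms, and \eqref{leib} for composable $b,c$ reduce to the cases already treated. If $b,c$ are not composable, then all terms of \eqref{leib} are zero. Finally, it suffices to prove \eqref{jac} for $a,b,c$ with pairwise disjoint ends. By \eqref{mult},
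$$
\Phi_{23}(a\times b\times c)=(-1)^{n|a|}\,a\times\Phi(b\times c),\qquad
\Phi_{12}(a\times b\times c)=\Phi(a\times b)\times c,
$$
so that $T(a,b,c)=(-1)^{n|b|}J(a\times b\times c)$. Moreover,
$$
\pi_*^{-1}(a\times b\times c)=(-1)^{|a||bc|}\,b\times c\times a,\qquad
\pi_*^{-2}(a\times b\times c)=(-1)^{|ab||c|}\,c\times a\times b .
$$
The left-hand side of \eqref{jac} is therefore
$$
(-1)^{n|b|}\big(J+\pi_*J\pi_*^{-1}+\pi_*^2J\pi_*^{-2}\big)(a\times b\times c),
$$
which is zero by Lemma~\ref{cyclic}. The last assertion of the theorem is proved in the next subsection.
\end{proof}

\subsection{Transversal cycles}\label{transversal}

Let $M$ be smooth and let $\{x_1,y_1\}\cap\{x_2,y_2\}=\varnothing$. The families of paths intersected in \cite{MT2} are smooth reduced polycycles, which we call simply \emph{polycycles}. A $p$-dimensional polycycle in $\Omega_{11}$ consists of the following data.
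\begin{itemize}
\item A compact oriented smooth $p$-manifold with faces $K$, with a weight in $\kk$ on each component.
\item A system of identifications between proper faces of $K$ by diffeomorphisms, closed under composition, inversion and restriction to faces, and trivial between a face and itself. We denote the quotient by $\bar K$. The weighted fundamental class of $(K,\partial K)$ is required to lift to a class $[K]\in H_p(\bar K)$; this says that the boundary faces cancel.
\item A map $\kappa$ from $\bar K$ to the paths of duration $1$ in $\Omega_{11}$, whose adjoint $\tilde\kappa:K\times I\to M$ is smooth and sends $K\times(0,1)$ into $\Int M$.
\end{itemize}
The lift $[K]$ is unique for dimension reasons, and the polycycle \emph{represents} $\kappa_*[K]$. For example, a simplicial cycle in a finite complex gives such a pair $(\bar K,[K])$, with $K$ a disjoint union of simplices.

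Let $(L,\lambda)$ be a $q$-dimensional polycycle in $\Omega_{22}$. The two polycycles are \emph{transversal} if $\tilde\kappa\times\tilde\lambda$ is transversal to $\Delta$ on the interior of every face of $K\times I\times L\times I$. Then
$$
D=(\tilde\kappa\times\tilde\lambda)^{-1}(\Delta)\subset K\times(0,1)\times L\times(0,1)
$$
is a compact manifold with corners of dimension $m=p+q+2-n$. Its components carry the products of the weights. We orient the normal bundle of $D$ by $\tau$, and orient $D$ by the rule ``normal directions first''; this is the orientation used in \cite{MT2}. Let $\bar D$ be the image of $D$ in $\bar K\times I\times\bar L\times I$. Reconnection gives a map $\rho:\bar D\to\Omega_{21}\times\Omega_{12}$.

\begin{lemma}\label{geometric}
Any classes $a\in H_p(\Omega_{11})$ and $b\in H_q(\Omega_{22})$ can be represented by transversal polycycles. For any such representatives, the weighted fundamental class of $(D,\partial D)$ has a unique lift $[D]\in H_m(\bar D)$, and
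$$\double{a}{b}=(-1)^{q+np}\rho_*[D].$$
\end{lemma}

\begin{proof}
Choose short smooth arcs entering $\Int M$ from $x_1$ and $y_1$. Concatenation with these arcs is a homotopy equivalence from a path space of $\Int M$ to $\Omega_{11}$. So $a$ is carried by a simplicial cycle of a finite complex $\bar K$, mapped to paths which follow the two arcs near their ends and otherwise stay in $\Int M$. Embed $\bar K$ in a Euclidean space and extend this family to an open neighborhood $O$ by a retraction. Whitney approximation of the adjoint map $O\times(0,1)\to\Int M$, relative to the times close to $0$ and $1$, makes it smooth. This gives a polycycle representing $a$, and we treat $b$ similarly.

The images of $\tilde\kappa$ and $\tilde\lambda$ meet in a compact subset of $\Int M$. Choose vector fields $V_1,\dots,V_k$ with compact support in $\Int M$ which span $TM$ along this subset. For $v\in\RR^k$, let $g_v$ be the composition of their flows for the times $v_1,\dots,v_k$. By compactness, the family $\tilde\kappa\times g_v\tilde\lambda$ with $v$ near $0$, regarded as a single map, is transversal to $\Delta$ on every face. By the parametric transversality theorem \cite[Section~2.3]{GP}, so is its member $\tilde\kappa\times g_v\tilde\lambda$ for almost every small $v$. Replacing $\tilde\lambda$ by $g_v\tilde\lambda$ proves the first claim.

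Now take any transversal representatives. The space $\bar D$ is built by attaching along their boundaries, in order of increasing dimension, the compact manifolds $D\cap(E\times I\times F\times I)$. Here $E$ and $F$ run over the faces of $K$ and $L$ up to identification. Hence $\bar D$ is an ANR, the image $B$ of $\partial D$ in $\bar D$ satisfies $H_m(B)=0$, and the map $H_m(\bar D)\to H_m(\bar D,B)=H_m(D,\partial D)$ is injective. Put
$$
\zeta=\big\langle\tau(\tilde\kappa,\tilde\lambda),\ [K]\times[I]\times[L]\times[I],\ \id_{\bar D}\big\rangle\in H_m(\bar D).
$$
To show that $\zeta$ is the required lift, it suffices to compute its image in $H_m(\bar D|d)$ for each $d\in\Int D$. Choose a positively oriented closed coordinate box $C=B^n\times B^m$ centered at $d$, with $C\cap D=0\times B^m$ and with $B^n$ oriented as the normal bundle. On $C$, the Thom class is pulled back from the positive generator of $H^n(B^n|0)$. By (R2), there is a retraction $r:U\to\bar D$ of a neighborhood of $\bar D$ which is the projection on $C$. After removing $r^{-1}(d)\setminus\Int C$ from $U$, we have $r^{-1}(d)\subset\Int C$. By excision, the image of $\zeta$ in $H_m(\bar D|d)$ can then be computed by capping inside $C$. It is the local orientation of $D$ multiplied by the weight. Thus $\zeta=[D]$.

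Moving $[L]$ past $[I]$ and using \eqref{nat}, we obtain $\rho_*[D]=(-1)^q\Phi(a\times b)$. It remains to apply \eqref{def}.
\end{proof}

For disjoint ends, the intersection bibracket is defined in \cite{MT2} as $(-1)^{q+np}\rho_*[D]$, for a pair of transversal polycycles representing $a$ and $b$. (There the two pieces of a reconnected path are given equal durations, which changes $\rho$ by a homotopy.) It is then extended to arbitrary ends by the rule \eqref{transport}. Lemma~\ref{geometric} shows that this definition makes sense, that it is independent of all choices, and that it gives our bibracket. This completes the proof of Theorem~\ref{main}.

The theorem of the Introduction follows by restriction to the subalgebra $H_*(\Omega)$ of $A$. Indeed, for a path $\varsigma$ in $\partial M$ from $\star$ to another point, \eqref{transport} gives
$$
\double{a}{b}=\varsigma\,\double{a}{\varsigma^{-1}b\varsigma}\,\varsigma^{-1},
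$$
and by Lemma~\ref{geometric} the right-hand side is the construction described there.

\subsection{Ground rings}

We finally justify the identification $H_*(\Omega)^{\otimes 3}=H_*(\Omega^3)$ under the sole assumption \eqref{kunneth}. This point, which is left implicit in \cite{MT2}, is purely algebraic and is not needed when $\kk$ is a field.

\begin{lemma}\label{flat}
If \eqref{kunneth} holds, then $H_*(\Omega)$ is a flat $\kk$-module. Consequently, the cross product $H_*(\Omega)\otimes H_*(Y)\to H_*(\Omega\times Y)$ is bijective for every space $Y$.
\end{lemma}

\begin{proof}
The second claim follows from the first by the K\"unneth spectral sequence. For the first, we may localize and assume that $\kk$ is local. If $\kk$ contains $\mathbb{Q}$, then $H_*(\Omega)$ is free. Otherwise $\kk$ is a $\ZZ_{(\ell)}$-algebra in which the prime $\ell$ is not invertible. The chain complex of $\Omega$ over $\ZZ_{(\ell)}$ is homotopy equivalent to a sum of shifted free resolutions of the groups $G_i=H_i(\Omega;\ZZ_{(\ell)})$. If all the $G_i$ are torsion-free, then $H_i(\Omega)=G_i\otimes\kk$ is flat. If not, some $G_i$ has a direct summand $E\cong\ZZ/\ell^k$ with $1\leq k\leq\infty$; see \cite[Section~27]{Fu}. For any such summand, let $R$ be a free resolution of $E$ tensored with $\kk$. By \eqref{kunneth}, the map $H_*(R)^{\otimes 2}\to H_*(R\otimes R)$ is bijective.

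If $k<\infty$, we may take $R$ with basis $f_0,f_1$ and $\partial f_1=\ell^kf_0$. The cycle $f_1\otimes f_0-f_0\otimes f_1$ must be homologous to a sum of products of cycles. This gives $1=x+\ell^ky$ in $\kk$ with $\ell^kx=0$. Then $x$ is a unit, so $\ell^k=0$ in $\kk$. If $k=\infty$, then $H_1(R\otimes R)=E\otimes\kk$, whereas $H_0(R)\otimes H_1(R)=0$, the first factor being $\ell$-divisible and the second $\ell$-torsion. So $\kk\to\kk[1/\ell]$ is onto, and $\ell$ is nilpotent in the local ring $\kk$.

Thus $\kk$ has characteristic $\ell^j$ for some $j$, and no $G_i$ has a non-zero cyclic summand of order less than $\ell^j$. Each $G_i$ has an $\ell$-basic subgroup, that is, an $\ell$-pure direct sum of cyclic groups with $\ell$-divisible quotient \cite[Section~32]{Fu}. The finite cyclic summands of this subgroup are summands of $G_i$, so their orders are at least $\ell^j$. It follows that the kernel and the cokernel of multiplication by $\ell^j$ in $G_i$ are free over $\ZZ/\ell^j$. Hence $H_*(\Omega;\ZZ/\ell^j)$ is free over $\ZZ/\ell^j$, and $H_*(\Omega)$ is free over $\kk$.
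\end{proof}

\end{document}
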